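\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\ra}{\mathrm{rank}}
\newcommand{\sel}{\mathrm{select}}
\newcommand{\acc}{\mathrm{access}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\psum}{\mathrm{sum}}
\newcommand{\search}{\mathrm{search}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large Optimal Dynamic Sequences from a Static Wavelet Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simple proof of the theorem of Navarro and Nekrich on dynamic
sequences. A string $S[1,n]$ over an alphabet of size $\sigma$ can be kept in
$nH_0(S)+O(n\lg\sigma/\lg^{1-\eps}n+\sigma\lg n)$ bits so that access, rank
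and select take worst-case time $O(\lg n/\lg\lg n)$, and insertions and
deletions take the same time amortized. Our structure consists of a static
wavelet matrix, an uncompressed buffer of recent insertions, and four sparse
bitmaps. The buffer is merged into the matrix with one scan per level. This is
fast enough to keep the buffer of negligible size for every $\sigma$, so no
compressed dynamic component is needed. A short reduction then yields the finer,
entropy-dependent form of the space bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressed text indexes, and many compact representations of trees, graphs and
relations, are built on three queries over a string $S[1,n]$ with symbols in
$[0..\sigma-1]$, $\sigma\ge2$:
\begin{eqnarray*}
\acc(S,i) &=& \textrm{the symbol $S[i]$,}\\
\ra_a(S,i) &=& \textrm{how many of $S[1],\ldots,S[i]$ are equal to $a$,}\\
\sel_a(S,j) &=& \textrm{the least $i\ge0$ with $\ra_a(S,i)=j$.}
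\end{eqnarray*}
The space is compared with $nH_0(S)=\sum_a n_a\lg(n/n_a)$, where $n_a$ is the
frequency of $a$ in $S$. The excess over this quantity is the
\emph{redundancy}.

If symbols can also be inserted and deleted, then $\Omega(\lg n/\lg\lg n)$
amortized time per operation is necessary, already for $\sigma=2$ \cite{FS89}.
Navarro and Nekrich \cite{NN14} matched this bound for all alphabets. Their main
theorem (Theorem~2 of the arXiv version) gives, for any constant $0<\eps<1$,
time $O(\frac{1}{\eps^2}\lg n/\lg\lg n)$, worst-case for queries and amortized
for updates, with redundancy
\begin{equation}\label{eq:NN}
O\!\left(\frac{nH_0(S)}{\lg^{1-\eps}n}+\frac{n\lg\sigma}{\lg n}
+\frac{n(\lg\lg n)^2}{\lg n}+\sigma\lg n\right)
\;=\;O\!\left(\frac{n\lg\sigma}{\lg^{1-\eps}n}+\sigma\lg n\right).
\end{equation}

In this paper we prove that theorem without ever editing compressed data one
symbol at a time. We keep an old version of $S$ in a static structure and record
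the later updates on the side. The static structure is a wavelet matrix, which
fills about $n\lg\sigma/\lg n$ words even before compression. Updates affect
each of its levels only by inserting and removing digits, so a whole batch can be
applied in time roughly proportional to the number of \emph{words}, rather than
symbols. We can therefore afford to do so when the number of pending updates is
still a $1/\lg^{1-\eps}n$ fraction of the number of words. Then each pending
update may occupy a constant number of full words, and ordinary linked lists
suffice to store them.

Section~\ref{sec:related} discusses earlier work and the ideas we take from it.
Section~\ref{sec:matrix} recalls the wavelet matrix. Section~\ref{sec:basic}
presents the structure, Section~\ref{sec:buffer} its buffer, and
Section~\ref{sec:compr} the encoding of its levels. Section~\ref{sec:lgn} lets
$n$ and $\sigma$ be arbitrary and ends with Theorem~\ref{thm:main}, which
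attains the right side of (\ref{eq:NN}). Section~\ref{sec:fine} derives from it
Theorem~\ref{thm:fine}, which attains the left side. Routine material on partial
sums and memory is postponed to Section~\ref{sec:tools}.

We work on a deterministic RAM with words of $\Omega(\lg n+\lg\sigma)$ bits and
the usual arithmetic. The constants in space bounds may depend on $\eps$. We use
three published results without proof, stated as
Facts~\ref{fact:label}--\ref{fact:sums}: list labeling, integer predecessor
search, and partial sums on $O(\sqrt{\lg n})$ numbers.

\section{Related Work}
\label{sec:related}

Most dynamic sequence representations place a dynamic small-alphabet sequence on
each level of a wavelet tree \cite{GGV03,FMMN07}. This line reached time
$O(\lg n/\lg\lg n)$ per level \cite{HM10,NS14}. Navarro and Nekrich \cite{NN14}
reduced the cost of a level to a constant. To this end they cut the levels into
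blocks, maintain pointers between the blocks of adjacent levels, run split-find
structures at every node, and give each compressed block several small search
trees and a memory manager.

A second line combines static structures with a record of recent updates. Gupta
et al.\ \cite{GHSV07} used it with polynomial update times, and Munro et al.\
\cite{MNV15} for document collections. The work closest to ours is that of Munro
and Nekrich \cite{MN15}, who obtain optimal worst-case times and high-order
entropy (see Table~\ref{tab:res}). They first build an $O(n\lg n)$-bit structure
from linked lists and colored predecessor search. They turn it into an
$O(n\lg\sigma)$-bit dynamic structure, and use that as the buffer of many static
pieces. Select needs a further sampled sequence, and the smallest and largest
alphabets need separate constructions.

\begin{table}[t]
\caption{Dynamic sequences, with $\lambda=\lg n/\lg\lg n$ and $\sigma\lg n$
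terms omitted. Query times are worst-case. Update times are worst-case (W) or
amortized (A).}
\label{tab:res}
\begin{center}
\small
\begin{tabular}{l|c|c|c}
Source & Space (bits) & Time & W/A\\
\hline
\cite{HM10,NS14} & $nH_0+o(n\lg\sigma)$ & $O(\lambda(1+\lg\sigma/\lg\lg n))$ & W\\
\cite{NN14} & $nH_0+O(n\lg\sigma/\lg^{1-\eps}n)$, or the left side of (\ref{eq:NN}) & $O(\lambda/\eps^2)$ & A\\
\cite{MN15} & $nH_k+o(n\lg\sigma)$ & $O(\lambda)$ & W\\
\hline
Theorem~\ref{thm:main} & $nH_0+O(n\lg\sigma/\lg^{1-\eps}n)$ & $O(\lambda/\eps)$ & A\\
Theorem~\ref{thm:fine} & $nH_0+O(nH_0/\lg^{1-\eps}n+n(\lg\lg n)^2/\lg n)$ & $O(\lambda/\eps^2)$ & A
\end{tabular}
\end{center}
\end{table}

From \cite{MN15} we take the general plan of a static part, a buffer made of
linked lists, and lazy deletions recorded in bitmaps. Two changes remove most of
the machinery. First, merging a batch into a single wavelet matrix is so cheap
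that the $O(\lg n)$-bit-per-symbol structure can itself be the buffer. Second,
we replace rank and select by two operations on the sorted string, for which the
static part and the buffer combine through one-line formulas.

The other ingredients are also known. The wavelet matrix is due to Claude et
al.\ \cite{CNO15}. Word-parallel processing of wavelet tree levels appears in
construction algorithms \cite{BGKS15,MNV16}, and batched insertions into
sequences in \cite{MNN17}. Our chunk code is a variant of those in
\cite{RRR07,FMMN07,FV07}. Colored predecessor search through list labels goes
back to Dietz \cite{Die89a}; see also \cite{Mor06,Kop12}. We handle changes in
$\lg n$ with the prefix/suffix idea of \cite{MN08,HM10}, and
Section~\ref{sec:fine} is a dynamic form of alphabet partitioning \cite{BGNN10}.

\section{The Wavelet Matrix}
\label{sec:matrix}

An \emph{entry} of a string $X$ is one occurrence of a symbol, and $\sym(x)$ is
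the symbol of entry $x$. The \emph{text order} ranks entries by position. The
\emph{sorted order} ranks them by symbol, and equal symbols by position. We use
two operations familiar from text indexing. For $0\le i\le|X|$ and
$1\le k\le|X|$,
\begin{eqnarray*}
\lf_X(a,i) &=& |\{j : X[j]<a, \textrm{ or } X[j]=a \textrm{ and } j\le i\}|,\\
\psi_X(k) &=& \textrm{position in $X$ of the $k$-th entry in sorted order.}
\end{eqnarray*}
Since $\ra_a(X,i)=\lf_X(a,i)-\lf_X(a,0)$ and, for $j\ge1$,
$\sel_a(X,j)=\psi_X(\lf_X(a,0)+j)$, it is enough to support $\acc$, $\lf$ and
$\psi$. From now on these three are the \emph{queries}.

A wavelet matrix records a radix sort of a string $T$. Write the symbols with
$h$ digits in base $\rho$, and let $d_\ell(x)$ be digit $\ell$ of $\sym(x)$,
digit $0$ being the least significant. For $0\le\ell\le h$, let $\le_\ell$ order
the entries by $\sym(x)\bmod\rho^\ell$, and then by position. Thus $\le_0$ is
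the text order and $\le_h$ is the sorted order. For $0\le\ell<h$, \emph{level}
$\ell$ is the string $D_\ell$ that lists $d_\ell(x)$ for the entries $x$ of $T$,
taken in order $\le_\ell$.

Let $x$ be an entry of $T$ or of any supersequence of $T$, and let $p_\ell(x)$
count the entries $y$ of $T$ with $y\le_\ell x$. We have $y\le_{\ell+1}x$
exactly when $d_\ell(y)<d_\ell(x)$, or $d_\ell(y)=d_\ell(x)$ and $y\le_\ell x$.
Hence
\begin{equation}\label{eq:step}
p_{\ell+1}(x)=\lf_{D_\ell}(d_\ell(x),\,p_\ell(x)).
\end{equation}
To obtain $\lf_T(a,i)$, imagine an entry $x$ with symbol $a$ just after position
$i$, and apply (\ref{eq:step}) from $p_0(x)=i$ up to $p_h(x)=\lf_T(a,i)$. If $x$
belongs to $T$, then $d_\ell(x)=D_\ell[p_\ell(x)]$ and
$p_\ell(x)=\psi_{D_\ell}(p_{\ell+1}(x))$. These two equalities give $\acc$ and
$\psi_T$. So a query on $T$ costs $O(1)$ queries on each level.

\section{Basic Structure}
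\label{sec:basic}

Until Section~\ref{sec:lgn} we fix a sufficiently large $N>\sigma$, and assume
that $S$ starts empty and receives at most $N$ updates. A \emph{word} has
$\Theta(\lg N)$ bits. We set $\delta=\eps/3$ and
\[
b=\left\lfloor\frac{\lg N}{2\lg\lg N}\right\rfloor,\qquad
\rho=\min(\sigma,\lceil\lg^\delta N\rceil),\qquad
h=\lceil\log_\rho\sigma\rceil,\qquad
m=\left\lceil\frac{h\rho N}{b^2}\right\rceil .
\]
Note that $h=O(b/\delta)$ and $N/b^2\le m\le N$. We aim at time $O(b+h)$ and a
redundancy of $O(m+\sigma)$ words.

\subsection{Structure}

The updates are grouped into \emph{phases} of $m$ updates each. Let $T$ be the
value of $S$ when the current phase began. During the phase, a deleted entry
stays in place and becomes a \emph{ghost}. Let $U$ be the resulting string, so
that $S$ is $U$ without its ghosts. The entries inserted during the phase,
ghosts or not, are \emph{fresh}, and they form a subsequence $I$ of $U$. The
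other entries of $U$ form $T$. We store the following.

\begin{itemize}
\item The wavelet matrix of $T$. A level consists of separately encoded
\emph{chunks} of $b$ digits (the last may be shorter) and a \emph{directory}.
Encoding a chunk, decoding it, and querying a level take $O(1)$ time. The
directory is built from the chunks in $O(\rho N/b)$ time. See
Section~\ref{sec:compr}.
\item The \emph{buffer} $I$, in $O(m)$ words. Queries and insertions take $O(b)$
time. See Section~\ref{sec:buffer}.
\item Four bitmaps of length $|U|$. Bitmap $F$ has a 1 for each fresh entry and
$G$ has a 1 for each ghost, in the text order of $U$. Bitmaps $F^*$ and $G^*$ do
the same in the sorted order of $U$. Each starts the phase as $0^{|T|}$ and
changes at most $m$ times. So it takes $O(m)$ words and supports access, rank,
select, and inserting or setting a bit in $O(b)$ time. See
Section~\ref{sec:lists}.
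\end{itemize}
Here and below, query times are worst-case and update times are amortized.

\subsection{Queries and Updates}

Both orders of $U$ are interleavings of the corresponding orders of $T$ and $I$,
as told by $F$ and $F^*$. Therefore
\begin{eqnarray*}
U[u] &=& T[\ra_0(F,u)] \textrm{ if $F[u]=0$, and } I[\ra_1(F,u)] \textrm{ otherwise},\\
\lf_U(a,u) &=& \lf_T(a,\ra_0(F,u))+\lf_I(a,\ra_1(F,u)),\\
\psi_U(k) &=& \begin{cases}
\sel_0(F,\psi_T(\ra_0(F^*,k))) & \textrm{if $F^*[k]=0$,}\\
\sel_1(F,\psi_I(\ra_1(F^*,k))) & \textrm{otherwise.}
\end{cases}
\end{eqnarray*}
Both orders of $S$ are obtained from those of $U$ by skipping the 1s of $G$ and
$G^*$. Therefore
\begin{eqnarray*}
S[i] &=& U[\sel_0(G,i)],\\
\lf_S(a,i) &=& \ra_0(G^*,\lf_U(a,\sel_0(G,i))),\\
\psi_S(k) &=& \ra_0(G,\psi_U(\sel_0(G^*,k))).
\end{eqnarray*}

For an update at position $i$, let $u=\sel_0(G,i)$. To delete $S[i]$, we set
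$G[u]$ and $G^*[\lf_U(U[u],u)]$ to 1. To insert $a$ after $S[i]$, we first
compute $k=\lf_U(a,u)$. Then we insert $a$ in $I$ after position $\ra_1(F,u)$,
a 1 in $F$ and a 0 in $G$ after position $u$, and a 1 in $F^*$ and a 0 in $G^*$
after position $k$. Every operation takes $O(b+h)$ time.

\subsection{Flushing}
\label{sec:flush}

When an update arrives and the phase has already had $m$ updates, we first turn
the matrix of $T$ into the matrix of $S$. Let $E$ list, in text order, the at
most $m$ entries of $U$ that belong to exactly one of $T$ and $S$. We find their
positions $u$ by merging the 1s of $F$ and $G$. With each such entry $x$ we
record its symbol, whether it is to be added or removed, and
$p_0(x)=\ra_0(F,u)$. This takes $O(m(b+h))$ time.

We now treat the levels $\ell=0,\ldots,h-1$ in turn. On reaching level $\ell$,
the list $E$ is sorted by $\le_\ell$ and we know $p_\ell(x)$ for all $x\in E$.
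These values always refer to the old string $T$.
\begin{enumerate}
\item Compute $p_{\ell+1}(x)$ for all $x\in E$, by applying (\ref{eq:step}) to
the old level $D_\ell$.
\item Scan $D_\ell$ and $E$ together and write the new level. If $x$ is to be
removed, copy the old digits up to position $p_\ell(x)-1$ and skip the next one.
If $x$ is to be added, copy them up to position $p_\ell(x)$ and then write
$d_\ell(x)$. At the end, copy the remaining digits. An old chunk is discarded
as soon as it is decoded, and a new chunk is encoded as soon as it has $b$
digits.
\item Replace the directory of the level.
\item Bucket sort $E$ stably by $d_\ell$, so that it is sorted by
$\le_{\ell+1}$.
\end{enumerate}
Step 2 outputs the digits of the entries of $S$ in order $\le_\ell$, as
required. A decoded chunk fits in a word, so copying is done with shifts, in
$O(1)$ time per chunk and per element of $E$. Thus a level takes
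$O(\rho N/b+m)$ time, and the flush takes
\[
O(h\rho N/b+hm+m(b+h))=O(m(b+h)),
\]
which is $O(b+h)$ per update of the phase. Finally we empty the buffer and reset
the bitmaps.

\section{The Buffer}
\label{sec:buffer}

We keep the entries of $I$ in two doubly linked lists, one in text order and one
in sorted order, with pointers between the two copies of each entry. Both lists
begin with a sentinel, which has position $0$ and symbol $-1$. By
Section~\ref{sec:lists}, we can pass from an entry to its position in either
list, and back, in $O(b)$ time. This solves $\acc$ and $\psi$.

Let $e$ be the entry at text position $i$. Say that an entry \emph{qualifies} if
its symbol is less than $a$, or if its symbol is $a$ and it is not after $e$ in
text order. The qualifying entries form a prefix of the sorted list. If $y$ is
the last of them, then $\lf_I(a,i)$ is the position of $y$ in that list.
Likewise, an $a$ inserted after $e$ goes after $y$ in the sorted list. It
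remains to find $y$, for which we use two classical results.

\begin{fact}[\cite{DS87,BCDFZ02}]\label{fact:label}
A linked list that undergoes at most $N$ insertions can be given integer labels
of $O(\lg N)$ bits, increasing along the list, in linear space and with
$O(\lg N)$ amortized time and label changes per insertion.
\end{fact}

\begin{fact}[\cite{AT07}]\label{fact:pred}
A set of $O(N)$ one-word integers can be maintained deterministically in linear
space, with insertions, deletions and predecessor searches in $O(\sqrt{\lg N})$
worst-case time. This holds for any word length $\Omega(\lg N)$.
\end{fact}

Some entries are \emph{marked}, starting with the sentinel. A \emph{gap} is a
maximal run of unmarked entries in one of the two lists. Whenever a gap reaches
$2b$ entries we mark its $b$-th entry, in both lists. Consider the sum of
$\max(0,|g|-b)$ over all gaps $g$. An insertion raises it by at most $2$, and a
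marking lowers it by at least $b$. Hence $t$ insertions cause at most $2t/b$
markings.

The marked entries, in text order, are labeled using Fact~\ref{fact:label}.
Every entry $x$ stores a pointer $\head(x)$ to the last marked entry at or
before $x$ in text order, and its distance $\off(x)$ from that entry. The pairs
$(\lab(\head(x)),\off(x))$ increase along the text order, so we can test in
$O(1)$ time whether an entry qualifies. Finally, each marked entry $x$ is stored
in the structure of Fact~\ref{fact:pred}, under the key $(\sym(x),\lab(x))$
packed in one integer.

A marked entry qualifies exactly when its key is at most $(a,\lab(\head(e)))$.
So one predecessor search finds the last marked entry that qualifies. From there
we walk along the sorted list for as long as the entries qualify. We cross at
most one gap, and reach $y$ in $O(b)$ time.

After an insertion or a marking, we check the gap lengths and repair $\head$ and
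$\off$ by scanning the gaps involved, in $O(b)$ time. A marking also causes
$O(\lg N)$ amortized label changes. We delete the old keys of all the relabeled
entries and then insert the new keys. This costs $O(\lg^{3/2}N)$ per marking,
and hence $O(\lg^{3/2}N/b)=O(b)$ per insertion. We have shown the following.

\begin{lemma}\label{lem:buffer}
A string that grows from empty by at most $m$ insertions can be stored in $O(m)$
words, with queries in $O(b)$ worst-case time and insertions in $O(b)$ amortized
time.
\end{lemma}

\section{Compressed Space}
\label{sec:compr}

\subsection{Encoding a Level}

Say that two strings of at most $b$ digits have the same \emph{type} if each
digit occurs equally often in both. There are at most $(b+1)^\rho$ types. Let
$\tau(c)$ be the number of strings with the type of $c$. We list all nonempty
strings of at most $b$ digits by nondecreasing $\tau$, and encode a chunk $c$ by
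its index in the list, written in binary. This index is at most
$(b+1)^\rho\tau(c)$. If digits are drawn independently from a distribution
$\pi$, then the $\tau(c)$ strings with the type of $c$ are equally likely, so
$\tau(c)\prod_i\pi(c[i])\le1$. Hence, for every $\pi$, the code of $c$ has at
most
\begin{equation}\label{eq:code}
\sum_i\lg\frac{1}{\pi(c[i])}+O(\rho\lg\lg N)
\end{equation}
bits. A decoded chunk takes at most $\frac12\lg N$ bits, so no code is longer
than $\lg N$ bits. Tables of $\sqrt N\lg^{O(1)}N$ bits, built in $o(N)$ time,
let us encode and decode a chunk, and do rank and select inside it, in $O(1)$
time.

Let the level $D$ have chunks $c_1,\ldots,c_z$. Their codes are concatenated.
The directory holds two static arrays. One contains the code lengths, and its
prefix sums locate each code. The other is $C[1,\rho z]$, where $C[dz+j]$ is the
frequency of digit $d$ in $c_j$. Write $\psum(j)=C[1]+\cdots+C[j]$, and let
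$\search(k)$ be the least $j$ with $\psum(j)\ge k$. Then
$\lf_D(d,0)=\psum(dz)$, and
\[
\begin{array}{ll}
\lf_D(d,i)=\psum(dz+j-1)+\ra_d(c_j,\,i-(j-1)b), & \textrm{where } j=\lceil i/b\rceil\ge1,\\[2pt]
\psi_D(k)=(j-1)b+\sel_d(c_j,\,k-\psum(dz+j-1)), & \textrm{where } \search(k)=dz+j,\ 1\le j\le z.
\end{array}
\]
By Lemma~\ref{lem:static}, all the queries take $O(1)$ time, and the directory
takes $O(\rho(N/b)\lg\lg N)$ bits and is built in $O(\rho N/b)$ time.

\subsection{Space Analysis}

Write $\cH(X)=|X|H_0(X)$. This is the minimum of $\sum_i\lg(1/\pi(X[i]))$ over
all distributions $\pi$. Thus $\cH(X)+\cH(Y)\le\cH(XY)$, and inserting a symbol
in $X$ never lowers $\cH(X)$. Since
$\cH(X)=|X|\lg|X|-\sum_a n_a\lg n_a$, an insertion raises it by at most
$\lg(|X|+1)+\lg e$.

We bound the space by $\cH(S')+\cH(S'')$ plus redundancy, for an arbitrary cut
$S=S'S''$. The case of an empty $S''$ is the usual bound, and the general case
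will serve in Section~\ref{sec:fine}. Extend the cut to $U=U'U''$. The
\emph{group} $g_\ell(x)$ of an entry $x$ consists of the entries of $U$ that lie
on the same side of the cut as $x$ and whose symbols are congruent to $\sym(x)$
modulo $\rho^\ell$. The groups of level $\ell$ are intervals of $\le_\ell$, and
there are at most $2\rho^\ell$ of them.

We give $x$ a credit of $\lg(|g_\ell(x)|/|g_{\ell+1}(x)|)\ge0$ bits at level
$\ell$. The credits of $x$ telescope over the levels. As there are at most $m$
ghosts, all the credits add up to
\[
\cH(U')+\cH(U'')\le\cH(S')+\cH(S'')+O(m\lg N).
\]

At every moment, the stored chunks of level $\ell$ represent distinct entries of
$U$, listed in order $\le_\ell$. This is also true in the middle of a flush, if
we take the chunks already written followed by those not yet read. Suppose a
chunk lies within one group, and let $\pi(d)$ be the fraction of that group
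whose digit $\ell$ is $d$. Then $\pi(d_\ell(x))=|g_{\ell+1}(x)|/|g_\ell(x)|$ for
each $x$ in the chunk. By (\ref{eq:code}), the credits of these entries pay for
the code, up to $O(\rho\lg\lg N)$ bits. At most
$\sum_{\ell<h}2\rho^\ell<4\sigma$ chunks meet more than one group, and each of
them takes at most $\lg N$ bits.

The $O(\rho\lg\lg N)$ terms and the directories add up to
$O(h\rho(N/b)\lg\lg N)=O(m\lg N)$ bits. The buffer, the bitmaps, the list $E$
and the tables also fit in $O(m\lg N)$ bits, and so does the unused memory
(Section~\ref{sec:memory}). Substituting the value of $m$, we obtain our result
for fixed $N$.

\begin{lemma}\label{lem:fixed}
Let $\sigma<N$, and let $S$ start empty and receive at most $N$ updates. The
structure answers queries in $O(b/\delta)$ worst-case time, and spends
$O(Nb/\delta)$ time in total on initialization and updates. At every moment and
for every cut $S=S'S''$, it occupies
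$\cH(S')+\cH(S'')+O(h\rho N(\lg\lg N)^2/\lg N+\sigma\lg N)$ bits.
\end{lemma}

\section{Changes in $\lg n$ and Alphabet Independence}
\label{sec:lgn}

If $\sigma\ge N$, we set $m=N$ and use words of $\Theta(\lg\sigma)$ bits. No
flush ever occurs, so $T$ stays empty and there is no matrix. The buffer and the
bitmaps take $O(b)$ time per operation, whatever $\sigma$ is. They occupy
$O(N\lg\sigma)=O(\sigma\lg N)$ bits. Thus Lemma~\ref{lem:fixed} holds for every
$\sigma$, with the first redundancy term absent when $\sigma\ge N$.

To remove the bound $N$, we divide time into \emph{epochs}. An epoch that begins
with length $n_0$ lasts $\lfloor n_0/2\rfloor$ updates, and uses a new structure
with $N=3n_0$. Hence $N/6\le n\le N$ throughout. (While $n_0$ is below a
constant we use a plain array.) The new structure is filled by a
\emph{transfer}: we repeatedly delete the first symbol of the old structure and
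append it to the new one. Counting the two transfers in which it takes part, a
structure receives at most $N$ updates. Its total cost $O(Nb/\delta)$ is charged
to the $\Omega(N)$ updates of the preceding epoch.

During a transfer, the two structures hold a prefix and the remaining suffix of
$S$. A cut $S=S'S''$ induces a cut of each, and the resulting pieces subdivide
$S'$ and $S''$. So their $\cH$ values add up to at most $\cH(S')+\cH(S'')$. We
always have $h\rho=O(\lg\sigma\lg^\delta N)$, and $h\rho=O(1)$ if $\sigma$ is
constant. Therefore, at every moment and for every cut, the space is
\begin{equation}\label{eq:space}
\cH(S')+\cH(S'')+O(\sigma\lg n)+
\begin{cases}
O(n\lg\sigma/\lg^{1-2\delta}n) & \textrm{for any $\sigma$,}\\
O(n(\lg\lg n)^2/\lg n) & \textrm{for constant $\sigma$.}
\end{cases}
\end{equation}
In particular, we have proved the following.

\begin{theorem}\label{thm:main}
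For every constant $0<\eps<1$, a string $S[1,n]$ over an alphabet of size
$\sigma$ can be maintained in
$nH_0(S)+O(n\lg\sigma/\lg^{1-\eps}n+\sigma\lg n)$ bits, so that $\acc$, $\ra$
and $\sel$ take worst-case time $O(\frac1\eps\lg n/\lg\lg n)$, and insertions
and deletions take amortized time $O(\frac1\eps\lg n/\lg\lg n)$.
\end{theorem}

\section{Redundancy Proportional to the Entropy}
\label{sec:fine}

To reach the left side of (\ref{eq:NN}), we let frequent symbols live in small
alphabets. We use epochs and transfers as in Section~\ref{sec:lgn}. In an epoch
with $\sigma\ge N$ we keep the previous structure, whose size is
$O(\sigma\lg n)$. Assume then that $\sigma<N$.

Let $t_a$ be the frequency of $a$ at the start of the epoch, counted before the
transfer, plus the number of later insertions of $a$. It never decreases, and we
have $n_a\le t_a$ and $\sum_a t_a\le N$. Let $\gamma=\lceil\lg^\delta N\rceil$,
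$J=\lceil1/\delta\rceil$, and $s_j=4\gamma^j$ for $0\le j\le J$. The
\emph{class} of a symbol with $t_a\ge1$ is the least $j$ such that
$t_a\ge N/2^{s_j}$. It exists because $s_J\ge\lg N$. At most
$\sigma_j=\min(\sigma,2^{s_j})$ symbols ever enter class $j$ during the epoch,
and we give them local names in order of arrival. The counters, classes and
names are kept in arrays of $O(\sigma\lg n)$ bits.

Using Theorem~\ref{thm:main}, we store the string $K$ of the classes of the
entries of $S$. For each $j$ we also store the subsequence $S_j$ of the entries
of class $j$, written with their local names. If $a$ has class $j$ and local
name $a'$, then
\[
\ra_a(S,i)=\ra_{a'}(S_j,\ra_j(K,i)),\qquad
\sel_a(S,i)=\sel_j(K,\sel_{a'}(S_j,i)).
\]
The local name of $S[i]$ is $S_j[\ra_j(K,i)]$, for $j=K[i]$. An update of $S$ is
one update of $K$ and one of some $S_j$.

Before inserting an $a$ we increment $t_a$. If this lowers the class of $a$, we
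first \emph{move} its occurrences, from left to right, by deleting each one and
reinserting it with the new class and name. A symbol is moved at most $J$ times.
Hence the moves cost $O(JN)$ operations per epoch, which is
$O(\frac{1}{\eps^2}\lg n/\lg\lg n)$ time per update.

Outside moves and transfers, $\cH(K)+\sum_j\cH(S_j)=\cH(S)$, because
$\lg(n/n_a)=\lg(n/|S_j|)+\lg(|S_j|/n_a)$ for $a$ in class $j$. During a move or
a transfer, a prefix $S'$ of $S$ follows the new classes and the rest $S''$
follows the old ones. The identity then holds for $S'$ and for $S''$
separately. In a move we apply (\ref{eq:space}) to the cuts induced on $K$ and
on each $S_j$, and in a transfer $S'$ and $S''$ are stored apart. In all cases
the leading terms of (\ref{eq:space}) add up to at most
$\cH(S')+\cH(S'')\le\cH(S)$.

The alphabets of $K$ and $S_0$ have constant size, so their redundancy is
$O(n(\lg\lg n)^2/\lg n)$. Now let $a$ have an occurrence stored in $S_j$, with
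$j\ge1$. Then $n_a<N/2^{s_{j-1}}$. This holds during a move as well, since the
move precedes the insertion that causes it. As $N\le6n$ and $s_{j-1}\ge4$,
\[
\lg(n/n_a)\;>\;s_{j-1}-3\;\ge\;s_{j-1}/4\;\ge\;(\lg\sigma_j)/(4\gamma).
\]
Summing over the stored occurrences gives
$\sum_{j\ge1}|S_j|\lg\sigma_j\le4\gamma\,\cH(S)$. If $|S_j|\ge\sqrt n$, then
$\lg|S_j|=\Theta(\lg n)$. Otherwise the redundancy of $S_j$ is
$O(\sqrt n\lg n+\sigma\lg n)$. By (\ref{eq:space}), the strings
$S_1,\ldots,S_J$ together have redundancy
$O(\cH(S)/\lg^{1-3\delta}n+\sqrt n\lg n+\sigma\lg n)$. Since $3\delta=\eps$,
this yields the theorem of Navarro and Nekrich in full, without the term
$n\lg\sigma/\lg n$.

\begin{theorem}\label{thm:fine}
For every constant $0<\eps<1$, a string $S[1,n]$ over an alphabet of size
$\sigma$ can be maintained in
\[
nH_0(S)+O\big(nH_0(S)/\lg^{1-\eps}n+n(\lg\lg n)^2/\lg n+\sigma\lg n\big)
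\]
bits, so that $\acc$, $\ra$ and $\sel$ take worst-case time
$O(\frac1\eps\lg n/\lg\lg n)$, and insertions and deletions take amortized time
$O(\frac1{\eps^2}\lg n/\lg\lg n)$.
\end{theorem}

\section{Data Structures for Sums and Memory}
\label{sec:tools}

The material in this section is standard
\cite{Die89b,RRR01,HM10,Cla96,BCDMS99}. We prove it in the exact form used
above.

\subsection{Lists and Sparse Bitmaps}
\label{sec:lists}

\begin{fact}[\cite{RRR01}; in this form, {\cite[Lem.~1]{HM10}}]\label{fact:sums}
An array of $O(\sqrt{\lg N})$ nonnegative integers of $O(\lg N)$ bits can be
stored in $O(\sqrt{\lg N})$ words, built in $O(\sqrt{\lg N})$ time, so that
$\psum$, $\search$, and adding $\pm1$ to a cell take $O(1)$ time. All such
arrays share a table of $O(\sqrt N)$ bits.
\end{fact}

\begin{lemma}\label{lem:lists}
Consider a list that grows from one item to $O(m)$ items, each carrying a
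constant number of nonnegative $O(\lg N)$-bit weights. It can be stored in
$O(m)$ words so that, for each kind of weight, the following take $O(b)$
worst-case time: summing the weights before a given item, finding the first item
at which the sum reaches a given value, and adding $\pm1$ to a weight. Splitting
an item into two adjacent items, which share its weights in any way, takes
$O(b)$ amortized time.
\end{lemma}

\begin{proof}
Put the items at the leaves of a B-tree of degree $\Theta(\sqrt{\lg N})$, whose
height is $O(b)$. Every node knows its parent and its index among its siblings.
For each kind of weight, an internal node stores the totals of its children
using Fact~\ref{fact:sums}. The first three operations spend $O(1)$ time on each
node of one path. Splitting an item or a node leaves the total of its parent
unchanged, so only the two halves and the parent have to be rebuilt. This takes
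$O(\sqrt{\lg N})=O(b)$ time, and there are $O(1)$ amortized node splits per new
item.
\end{proof}

With unit weights (and weight $0$ for the sentinel), the lemma gives the
positions in the two lists of the buffer. To insert an entry we split off an
item of weight $0$ and increment it.

For a bitmap, the items are runs of equal bits, not necessarily maximal. The
weights of a run are its length, its number of 0s and its number of 1s. Access,
rank and select need one search and $O(1)$ sums. To insert or set a bit, we
isolate its place with at most two splits and make $O(1)$ unit changes. So after
$m$ updates there are $O(m)$ items.

\subsection{Static Sums}

\begin{lemma}\label{lem:static}
An array of $M\le N$ integers in $[0,\lg N]$ can be stored in
$O(M\lg\lg N+\lg N)$ bits so that $\psum$ takes $O(1)$ time. If the integers are
at most $b$, then $\search$ also takes $O(1)$ time, using a shared table of
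$\sqrt N\lg^{O(1)}N$ bits. The construction takes $O(M)$ time, within the same
space.
\end{lemma}

\begin{proof}
Store every $\lceil\lg N\rceil$-th prefix sum in full, and each of the others in
$O(\lg\lg N)$ bits, relative to the preceding full one. This solves $\psum$.

For $\search$ we work on the array of the nonzero cells. To recover their
original indexes, we cut these indexes into groups of $\lceil\lg N\rceil$ and
keep a pointer to each group. A group that spans more than $\lg^2N$ cells is
written in full, which costs $O(1)$ bits per spanned cell. In any other group we
write the first index in full and the rest relative to it.

So assume that all cells are in $[1..b]$. The values $j_t=\search(tb+1)$,
$t\ge0$, are at most $M$ in number, and consecutive ones differ by at most $b$.
We store them as the prefix sums of their differences. Given $k$, let
$t=\lfloor(k-1)/b\rfloor$. Then $\search(k)$ is one of the $b$ indexes starting
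at $j_t$. Its offset from $j_t$ depends only on those $b$ cells, which are
packed in at most $\frac12\lg N$ bits, and on $k-\psum(j_t-1)<2b$. We read it
from the table. Every component is built with $O(1)$ scans.
\end{proof}

\subsection{Memory Management}
\label{sec:memory}

The only arrays that change size gradually are the concatenated codes, which
grow at the end or lose a prefix during a flush. Everything else, including the
linked structures, lives in arrays whose size is fixed when they are created.
Here let $n$ be the length of the whole string, and let a word have
$\Theta(\lg n+\lg\sigma)$ bits. There are $O(\lg n)$ arrays at any time, with
$O(n)$ words in total.

We cut the arrays into pages of $\Theta(\sqrt n)$ words and reserve $O(\lg n)$
page tables, so that any bit field is reached in $O(1)$ time. All pages are
packed in one pool, and each knows its owner. When a page is released, the last
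page of the pool is moved into its place. A discarded array leaves its last page
to the next user of its table. Thus only completely written pages are released,
and the time spent writing them pays for the move. The page size is reset at the
start of each epoch of the whole string. For this we permute the pages until
every array is contiguous, and shift the arrays to the new page boundaries, in
$O(n)$ time.

The tables and the partly used pages take $O(\sqrt n\lg n)$ words. This is
$O(n/\lg n)$ bits if $\sigma\le n$, and $O(\sigma\lg n)$ bits otherwise. Hence
our bounds hold when space is measured by the highest address in use.

\section{Conclusions and Further Challenges}
\label{sec:concl}

Optimal time for dynamic sequences in zero-order compressed space does not
require a dynamic wavelet tree. A static one can absorb batches of updates fast
enough for the remaining dynamic problem to be solved in linear space with
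classical tools. The same construction covers every alphabet size.

Our update times are amortized, and we have not treated the separate worst-case
variant of \cite{NN14}. Munro and Nekrich \cite{MN15} achieve optimal worst-case
updates and high-order entropy with a considerably longer construction. It would
be interesting to obtain either property by running our flush in the background
or by changing the chunk code, while keeping the structure as simple as it is
now.

\end{document}
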